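\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{One Question Suffices:\\ Multiplicative Incentive Mechanisms for General Crowdsourcing Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crowdsourcing workers are commonly paid according to their answers to a few hidden questions with known solutions. Shah and Zhou proved that when workers may skip questions or report a confidence level, the only incentive-compatible payment obeying a ``no-free-lunch'' axiom is multiplicative. We extend this theorem, under a weaker axiom, to every finite interface in which workers may hold any belief about a question. The admissible mechanisms for $G$ questions span exactly the $G$-th tensor power of the space for one question. The mechanism is therefore unique if and only if it is unique for one question, and it is then multiplicative. We also show that for any interface, finite or not, the least possible payment to a rational spammer is the $G$-th power of its value for one question. Finally, we drop the assumption that beliefs are independent and find a sharp threshold in the skip-based setting. If confidences may drift together by $\delta$, and the requester tolerates an error $\gamma$ in the skipping threshold, then the payment to spammers can be driven to zero if and only if $\gamma\ge\delta$. For $0<\gamma<\delta$, a softened multiplicative mechanism is optimal for large $G$ up to a factor depending only on $\gamma/\delta$.
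\end{abstract}

\section{Introduction}

Much of the labeled data used in machine learning is bought from crowdsourcing workers, and their answers are often unreliable. One remedy is an interface that lets a worker express doubt, for instance by skipping a question, stating a confidence, or selecting several options. The payment must then make it worthwhile to use the interface honestly. It should also give little to a spammer, who contributes no information.

Shah and Zhou~\cite{SZ} solved this problem for two interfaces, one with a skip option and one with several confidence levels. The worker is paid according to $G$ gold standard questions hidden among $N$ questions. Their no-free-lunch axiom demands the minimum payment when all attempted gold answers are confidently wrong. They proved that exactly one incentive-compatible mechanism obeys it, and that this mechanism multiplies the scores of the individual answers. For the skip option they also proved that it pays spammers the least.

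This result has two restrictions. It is tied to particular interfaces, and each interface studied since has needed its own analysis. It also assumes that the worker's beliefs are independent across questions, which fails for a worker who suspects that she is overconfident throughout the task. This paper addresses both restrictions.

\paragraph{Summary of Contributions.}
Our first result (Theorem~\ref{thm:unique}) reduces uniqueness to the case of one question. If the admissible mechanisms for one question span a space of dimension $d$, then those for $G$ questions span its tensor power, of dimension $d^G$. The uniqueness theorems of~\cite{SZ} are instances of the case $d=1$. We obtain them from $G$ of the $2^G-1$ conditions in the original axiom.

We next consider spammers. For the confidence-based setting, and for approval voting with an absolute threshold, the multiplicative mechanism is the smallest incentive-compatible mechanism \emph{at every evaluation} (Theorem~\ref{thm:pointwise}). For an arbitrary interface, we determine the least payment to a rational spammer, and show that uniqueness of the optimum again passes from one question to $G$ (Theorem~\ref{thm:spam}).

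One would most like to have such results without independence. We show that this is impossible, and quantify the loss in the skip-based setting (Theorem~\ref{thm:dep}). With an exact threshold, any dependence rules out no-free-lunch for $G\ge2$. With a tolerance around the threshold, the optimal payment to spammers is exponentially small in $G$ if the tolerance is at least the dependence, and is bounded away from zero otherwise.

\paragraph{Related Literature.}
The closest work is~\cite{SZ}. Its proofs derive indifference equations at the thresholds and use non-negativity to spread zero payments, and our proof of Theorem~\ref{thm:unique} generalizes both ideas. Frongillo and Kash~\cite{FK} rederive the core results of~\cite{SZ} by convex analysis. Multiplicative mechanisms also appear for self-correction~\cite{SZ2} and for approval voting, where Shah, Zhou and Peres~\cite{SZP} prove uniqueness for coarse beliefs and for a relative threshold. They also pose the absolute-threshold problem of our Example~\ref{ex:approval}. To our knowledge, uniqueness for that problem was known only for $G=1$, and a product form had only been suggested for larger $G$.

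For one question, our mechanisms are proper scoring rules~\cite{Savage,GR} for a property of the belief~\cite{LS}. Scoring rules have also been optimized to induce effort~\cite{HLSW,HSLW}. In multitask contracts, all-or-nothing payments are optimal under suitable conditions~\cite{Laux}, and dependent tasks have recently been studied~\cite{STT}. Those models concern costly effort and have different constraints from ours. That unknown correlation can favor additive mechanisms is familiar from screening~\cite{Carroll}.

\paragraph{Organization.}
Section~\ref{sec:setting} gives the model. Section~\ref{sec:general} treats uniqueness, Section~\ref{sec:spam} treats spammers, and Section~\ref{sec:dep} treats dependent beliefs. Section~\ref{sec:discussion} discusses what remains open. The appendix proves two lemmas and verifies the examples.

\section{Setting and Notation}\label{sec:setting}

Each question has a true answer in a finite set $Y$. An \emph{interface} consists of a set $R$ of responses, an evaluation map $e$ from $R\times Y$ onto a set $X$, a set of admissible beliefs $p$ (distributions on $Y$), and a nonempty set $\Gamma(p)\subseteq R$ of \emph{desired} responses for each admissible belief. Payments depend on a response $r$ and a true answer $y$ through $e(r,y)$. Taking $e$ to be the identity allows arbitrary dependence on both.

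A \emph{law} is a finitely supported distribution on $X$, and we identify $x\in X$ with the point mass at $x$. Let $\nu_{p,r}$ be the law of $e(r,y)$ when $y$ is drawn from $p$. This law is \emph{honest} if $r\in\Gamma(p)$. An interface may also list \emph{side conditions}, which are pairs of laws $(\nu,\nu')$ such that the worker must weakly prefer $\nu$ to $\nu'$. We include these to cover the second set of thresholds in~\cite{SZ}.

A \emph{score} is a function $s:X\to\R$, and $\nu(s)$ is its mean under $\nu$. A score is \emph{proper} if it respects the side conditions and $\nu_{p,r}(s)\ge\nu_{p,r'}(s)$ whenever $r\in\Gamma(p)$ and $r'\in R$. It is \emph{strictly proper} if the latter inequality is also strict for $r'\notin\Gamma(p)$. We write
\[
K=\{\text{non-negative proper scores}\},\qquad V=\operatorname{span}K.
\]
The set $K$ is a convex cone and contains the constant $1$.

A task has $N$ questions, of which a uniformly random set of $G$, where $1\le G\le N$, forms the gold standard. We measure payments from the minimum payment, so a \emph{mechanism} is a function $f:X^G\to[0,\infty)$ of the gold evaluations, listed in their order in the task. We do not assume that $f$ is symmetric. We extend $f$ multilinearly to laws and to their linear combinations. Until Section~\ref{sec:dep}, beliefs are independent across questions. A worker whose responses have laws $\nu_1,\ldots,\nu_N$ then expects the payment
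\begin{equation}\label{eq:pay}
\binom NG^{-1}\sum_{j_1<\cdots<j_G}f(\nu_{j_1},\ldots,\nu_{j_G}).
\end{equation}

A mechanism is \emph{incentive compatible} if desired responses always maximize~\eqref{eq:pay}, and the side conditions hold in each question whenever the other questions have honest laws. It is \emph{strictly} incentive compatible if, in addition, no other responses attain the maximum. Shah and Zhou require strictness. Our uniqueness results and lower bounds hold in the larger class, and in Sections~\ref{sec:general} and~\ref{sec:spam} they use only deviations on one question at a time.

\section{General Interfaces}\label{sec:general}

\subsection{Setting}

Call an interface \emph{complete} if $R$ is finite, every distribution on $Y$ is admissible, and each response is desired on some nonempty open set of beliefs. Fix a set $Z\subseteq X$ of \emph{blunders} and a \emph{default response} $r_0\in R$. Let $X_0=\{e(r_0,y):y\in Y\}$.

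\begin{axiom}[\bf Weak no-free-lunch]\label{ax}
The payment is zero if one gold evaluation lies in $Z$ and all the others lie in $X_0$.
\end{axiom}

In~\cite{SZ}, a blunder is a wrong answer at the highest confidence level, and the default is to skip. The axiom there covers any positive number of blunders with the other questions skipped. Axiom~\ref{ax} covers only a single blunder.

\subsection{Payment Mechanism}

\begin{algorithm}[H]
\begin{itemize}
\item Inputs: a score $s\in K$, a scale $\kappa>0$, and the gold evaluations $x_1,\ldots,x_G$
\item Pay $\displaystyle f(x_1,\ldots,x_G)=\kappa\prod_{i=1}^G s(x_i)$
\end{itemize}
\caption{Multiplicative mechanism for a general interface}\label{alg:product}
\end{algorithm}

\begin{proposition}\label{prop:works}
For any interface and any $s_1,\ldots,s_G\in K$, the mechanism $\prod_i s_i(x_i)$ is incentive compatible. If $s$ is strictly proper and $\nu(s)>0$ for every honest $\nu$, then Algorithm~\ref{alg:product} is strictly incentive compatible.
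\end{proposition}

\paragraph{Proof of Proposition~\ref{prop:works}.}
Each term of~\eqref{eq:pay} is a product of non-negative factors $\nu_{j_k}(s_k)$, and desired responses maximize every factor. As a function of one question's law, \eqref{eq:pay} is a constant plus the mean of a non-negative combination of the $s_k$. This gives the side conditions. Under the additional hypotheses, all honest factors are positive, so an undesired response strictly lowers every term in which it appears. \hfill$\square$

\subsection{Uniqueness of this Mechanism}

Define
\[
W=\operatorname{span}\{s\in K: s=0\text{ on }Z\},\qquad d=\dim W.
\]
Thus $W$ is spanned by the solutions of the problem with $N=G=1$. Let $W^{\otimes G}$ be the span of the functions $s_1(x_1)\cdots s_G(x_G)$ with all $s_i\in W$.

\begin{theorem}\label{thm:unique}
Consider any complete interface and any $N\ge G\ge1$. Let $\mathcal M$ be the convex cone of incentive-compatible mechanisms that satisfy Axiom~\ref{ax}.
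\begin{enumerate}
\item[(a)] Every $f\in\mathcal M$ pays zero whenever any gold evaluation is a blunder.
\item[(b)] The span of $\mathcal M$ is exactly $W^{\otimes G}$, so $\mathcal M$ has dimension $d^G$.
\end{enumerate}
In particular, there is a nonzero mechanism in $\mathcal M$ that is unique up to scale if and only if $d=1$. In that case it is Algorithm~\ref{alg:product}, with $s$ spanning $W$.
\end{theorem}

Requiring strictness does not reduce the dimension. If $\mathcal M$ has a strictly incentive-compatible member, then adding it to any member gives another strict one, so the strict members have the same span.

The proof rests on two lemmas, which concern the scores obtained by fixing all questions but one. A \emph{word} is a list consisting of laws and exactly one empty slot $\bullet$. For a word $w$ of length $G$, let $f[w]$ be the score obtained by leaving the argument in the slot free. For a word $w$ of length $N$ with its slot in position $i$, define
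\[
\bar f[w]=\sum_{J\ni i,\ |J|=G}f[w_J],
\]
where $w_J$ is the subword in positions $J$. The first lemma passes from $N$ questions to $G$.

\begin{lemma}\label{lem:work}
Consider any interface and any mechanism $f$.
\begin{enumerate}
\item[(a)] If $f$ is incentive compatible, then $\bar f[w]\in K$ for every word $w$ of length $N$ whose laws are finite mixtures of honest laws.
\item[(b)] Let $U$ be a linear space of scores, let $\emptyset\ne\mathcal A_0\subseteq\mathcal A$ be sets of laws, and let $m\ge0$. Call a word allowed if its laws lie in $\mathcal A$ and at most $m$ of them lie outside $\mathcal A_0$. If $\bar f[w]\in U$ for all allowed words of length $N$, then $f[w]\in U$ for all allowed words of length $G$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:complete}
Consider any complete interface.
\begin{enumerate}
\item[(a)] Every law is a linear combination of honest laws.
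\item[(b)] A non-negative score in $V$ that vanishes on $X_0$ vanishes everywhere.
\item[(c)] If $f$ is incentive compatible, then $f[w]\in V$ for every word $w$ of length $G$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}.

\paragraph{Proof of Theorem~\ref{thm:unique}.}
Let $f\in\mathcal M$, and fix a position $i$ and a blunder $z$. We claim that for each set $I$ of positions other than $i$,
\[
f(x)=0\quad\text{whenever $x_i=z$ and $x_j\in X_0$ for all $j\notin I\cup\{i\}$.}
\]
For $I=\emptyset$ this is Axiom~\ref{ax}. Suppose it holds for $I$, and let $j\notin I\cup\{i\}$. Fix all coordinates other than $j$ as in the claim. The resulting function of $x_j$ is non-negative, lies in $V$ by Lemma~\ref{lem:complete}(c), and vanishes on $X_0$. By Lemma~\ref{lem:complete}(b) it is zero, so the claim holds for $I\cup\{j\}$. This proves (a).

Now let $w$ be a word of length $N$ with honest laws. The score $\bar f[w]$ lies in $K$ by Lemma~\ref{lem:work}(a) and vanishes on $Z$ by part (a). Hence it lies in $W$. Apply Lemma~\ref{lem:work}(b) with $\mathcal A=\mathcal A_0$ the set of honest laws. We get $f[w]\in W$ for all words of length $G$ with honest laws, and then for all words of length $G$ by Lemma~\ref{lem:complete}(a). A linear projection of $\R^X$ onto $W$, applied in any one coordinate, therefore leaves $f$ unchanged. Applying it in all coordinates shows that $f\in W^{\otimes G}$.

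Conversely, products of scores in $K$ that vanish on $Z$ belong to $\mathcal M$ by Proposition~\ref{prop:works}, and they span $W^{\otimes G}$. \hfill$\square$

\subsection{Two Examples}

Applying the theorem takes only a computation for one question. Appendix~\ref{app:examples} carries this out for the following interfaces.

\begin{example}[Confidence levels]\label{ex:conf}\upshape
The worker has a candidate answer, correct with probability $p\in[0,1]$. Given $0=T_0<T_1<\cdots<T_L<T_{L+1}=1$, she should choose level $l\in\{0,\ldots,L\}$ when $p\in[T_l,T_{l+1}]$. The evaluation is $+l$ if the answer is correct and $-l$ otherwise. Level $0$ is the default and means skipping, and $Z=\{-L\}$. The skip-based setting is the case $L=1$, with $T=T_1$. Define the elementary scores (cf.~\cite{Schervish})
\[
u_l(x)=\begin{cases}1&x\ge l,\\ T_l&|x|<l,\\ 0&x\le-l,\end{cases}\qquad l=1,\ldots,L.
\]
Then $K$ consists of the non-negative combinations of $1,u_1,\ldots,u_L$, and $d=L$.

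Shah and Zhou add thresholds $T_1=S_1<\cdots<S_L$, with $S_l<T_l$ for $l\ge2$, and require that level $l$ be preferred to skipping for $p>S_l$ and conversely for $p<S_l$. With these side conditions, $\dim V=2$ and $d=1$. Theorem~\ref{thm:unique} thus gives both of their uniqueness theorems. It also shows what happens without the thresholds $S_l$. One blunder still forfeits the payment, but the mechanisms form a cone of dimension $L^G$.
\end{example}

\begin{example}[Approval voting with an absolute threshold]\label{ex:approval}\upshape
There are $B\ge2$ options and a threshold $\sigma\in(0,1)$. The worker should select every option of probability above $\sigma$ and none of probability below $\sigma$. She may select any $k\ge1$ options with $k\sigma<1$, and may select none if $B\sigma>1$. The evaluation is $+k$ if her $k$ options include the truth and $-k$ otherwise. Let $m$ be the largest $k\le B-1$ with $k\sigma<1$. Then $V$ is spanned by $1$ and
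\begin{equation}\label{eq:approval}
s(x)=\frac{\one\{x>0\}+\sigma(m-|x|)}{1+\sigma(m-1)},
\end{equation}
which is the one-question rule of~\cite{SZP} rescaled to $[0,1]$. For $Z=\{-m\}$ and any default response, $d=1$. The unique mechanism is then $\kappa\prod_i s(x_i)$, and it is strictly incentive compatible. If $m\ge2$ and every negative evaluation is a blunder, then $d=0$ and only the zero mechanism remains.
\end{example}

\section{Optimality against Spammers}\label{sec:spam}

We now drop Axiom~\ref{ax} and ask how little can be paid to a spammer, given the payment to an expert.

\subsection{Pointwise Optimality}

When $\dim V=2$, the cone $K$ contains a score $s$ with minimum $0$ and maximum $1$, and $V=\operatorname{span}\{1,s\}$. Let $x^-$ and $x^+$ be evaluations at which $s$ is $0$ and $1$.

\begin{theorem}\label{thm:pointwise}
Consider a complete interface with $\dim V=2$. Every incentive-compatible $f$ with $f(x^+,\ldots,x^+)=1$ satisfies
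\[
f(x_1,\ldots,x_G)\ge\prod_{i=1}^G s(x_i)\qquad\text{for all }x_1,\ldots,x_G.
\]
If $f(\nu_1,\ldots,\nu_G)=\prod_i\nu_i(s)$ for even one list of laws with $0<\nu_i(s)<1$ for all $i$, then $f=\prod_i s(x_i)$.
\end{theorem}

This applies to both settings of~\cite{SZ} and to Example~\ref{ex:approval}, with $x^+$ the evaluation of a perfect answer. In each case, one mechanism is optimal against all spamming strategies at once.

\paragraph{Proof of Theorem~\ref{thm:pointwise}.}
Every $v\in V$ satisfies $v(x)=s(x)v(x^+)+(1-s(x))v(x^-)$. By Lemma~\ref{lem:complete}(c) we may use this in each coordinate of $f$, which gives
\[
f(\nu_1,\ldots,\nu_G)=\sum_{I\subseteq\{1,\ldots,G\}}f(x^I)\prod_{i\in I}\nu_i(s)\prod_{i\notin I}(1-\nu_i(s)).
\]
Here $x^I$ equals $x^+$ on $I$ and $x^-$ elsewhere. All terms are non-negative, and the term $I=\{1,\ldots,G\}$ is $\prod_i\nu_i(s)$. If equality holds with all $\nu_i(s)\in(0,1)$, then $f(x^I)=0$ for every other $I$, and the formula determines $f$. \hfill$\square$

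\subsection{Optimality for Arbitrary Interfaces}

Now let the interface be arbitrary. It may have infinitely many responses, or a restricted set of beliefs. Let $\pi$ and $\zeta$ be finite mixtures of honest laws, describing an expert and a spammer. Honesty of $\zeta$ says that the spammer is rational: she knows little, and responds optimally to what she knows. Define
\[
\lambda=\inf\{\zeta(s):s\in K,\ \pi(s)=1\}.
\]
Following the terminology of~\cite{SZP}, call an incentive-compatible $f$ \emph{frugal} if $f(\pi,\ldots,\pi)=1$ and $f(\zeta,\ldots,\zeta)=\lambda^G$. A \emph{frugal score} is a score attaining the infimum above.

\begin{theorem}\label{thm:spam}
For every interface and all $N\ge G\ge1$, every incentive-compatible mechanism satisfies
\[
f(\zeta,\ldots,\zeta)\ge\lambda^G f(\pi,\ldots,\pi),
\]
and the constant $\lambda^G$ is best possible. If $\lambda>0$, then the following also hold.
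\begin{enumerate}
\item[(a)] A frugal mechanism exists if and only if a frugal score exists. Distinct frugal scores give distinct frugal mechanisms.
\item[(b)] If $s$ is the only frugal score, then every frugal mechanism satisfies $f(\nu_1,\ldots,\nu_G)=\prod_i\nu_i(s)$ for all honest $\nu_1,\ldots,\nu_G$. If honest laws span all laws, as in a complete interface, then $f=\prod_i s(x_i)$.
\end{enumerate}
\end{theorem}

It is tempting to prove the bound by changing $\pi$ to $\zeta$ in one gold question at a time. When $N>G$, incentive compatibility constrains only averages over gold sets, so we instead change all questions together along a path. For any law $\nu$, counting the pairs consisting of a gold set and one of its elements gives
\begin{equation}\label{eq:v}
v_\nu:=\sum_{k=1}^G f[\nu,\ldots,\underset{k}{\bullet},\ldots,\nu]
=\binom NG^{-1}\sum_{i=1}^N\bar f[\nu,\ldots,\underset{i}{\bullet},\ldots,\nu].
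\end{equation}

\paragraph{Proof of Theorem~\ref{thm:spam}.}
Algorithm~\ref{alg:product} shows that the constant cannot be improved. The bound is trivial if $\lambda=0$, so assume $\lambda>0$. Put $\phi=\zeta-\lambda\pi$, so that $\phi(v)\ge0$ for all $v\in K$. For $t\in[0,1]$, write $t\zeta+(1-t)\lambda\pi=z_t\nu_t$, where $z_t=t+(1-t)\lambda>0$ and $\nu_t$ is a mixture of $\zeta$ and $\pi$. By multilinearity, \eqref{eq:v} and Lemma~\ref{lem:work}(a),
\begin{equation}\label{eq:path}
\frac{d}{dt}f(z_t\nu_t,\ldots,z_t\nu_t)=z_t^{G-1}\phi(v_{\nu_t})\ge0.
\end{equation}
Integrating from $0$ to $1$ proves the bound.

Let $f$ be frugal. Then the polynomial in~\eqref{eq:path} vanishes identically. By~\eqref{eq:v} and multilinearity, $\phi(v_{\nu_{1/2}})$ is a combination, with positive coefficients, of the non-negative numbers $\phi(\bar f[w])$, where $w$ ranges over all words of length $N$ with laws in $\{\pi,\zeta\}$. Hence
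\begin{equation}\label{eq:base}
\phi(\bar f[w])=0\qquad\text{for all such }w.
\end{equation}

{\bf Part (a).} By~\eqref{eq:base}, the score $v_\pi\in K$ has $\phi(v_\pi)=0$. Since $\pi(v_\pi)=G$, the score $v_\pi/G$ is frugal. Conversely, a frugal score $s$ gives the frugal mechanism $\prod_i s(x_i)$, from which $s$ is recovered by putting $\pi$ in all coordinates but one.

{\bf Part (b).} Every $v\in K$ with $\phi(v)=0$ is a multiple of $s$. Indeed, if $\pi(v)>0$ then $v/\pi(v)$ is frugal, and if $\pi(v)=0$ then $s+v$ is frugal.

Consider words whose laws are finite mixtures of honest laws, and define the \emph{rank} of a word as the number of its laws outside $\{\pi,\zeta\}$. We prove by induction on $m$ that $f[w]\in\R s$ for all words of length $G$ and rank at most $m$. The case $m=0$ follows from~\eqref{eq:base} and both parts of Lemma~\ref{lem:work}.

Assume the claim for $m$. Let $w$ have length $G$ and rank $m+1$, with its slot in position $k$ and a law $\nu\notin\{\pi,\zeta\}$ in position $j$. Form $w^\zeta$ and $w^\pi$ by replacing $\nu$ with a slot and putting $\zeta$ or $\pi$ in position $k$. Both words have rank $m$, so
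\[
f[w^\zeta]-\lambda f[w^\pi]=cs\qquad\text{for some }c\in\R.
\]
Let $w'$ be $w$ with $\pi$ in position $j$. It has rank $m$, so $f[w']\in\R s$. Taking the mean of the last display under $\pi$ gives $c=\phi(f[w'])=0$. Taking its mean under $\nu$ now gives $\phi(f[w])=0$.

Thus $\phi(f[w])=0$ for all words of length $G$ and rank at most $m+1$. Summing over subwords gives $\phi(\bar f[w])=0$ for all words of length $N$ and rank at most $m+1$. These scores lie in $K$, and hence in $\R s$. Lemma~\ref{lem:work}(b) completes the induction.

Since $\pi(s)=1$, the claim gives $f(\nu_1,\ldots,\nu_G)=\nu_1(s)f(\pi,\nu_2,\ldots,\nu_G)$ for honest laws. Repeating this in each coordinate proves the formula. The last assertion follows by multilinearity. \hfill$\square$

\medskip
The honesty of $\zeta$ cannot be dropped from Theorem~\ref{thm:spam}.

\begin{example}\label{ex:counter}\upshape
Take Example~\ref{ex:conf} with $L=2$, no side conditions, and $N=G=2$. Let $\pi$ be the point mass at $+2$. Let $\zeta$ describe a worker who chooses level $1$ although her accuracy is $p>T_2$. Then $\lambda=T_2$. With $v=u_2-u_1$, the mechanism
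\[
f(x_1,x_2)=u_2(x_1)u_2(x_2)-T_2^2\,v(x_1)v(x_2)
\]
is non-negative and incentive compatible (Appendix~\ref{app:examples}). It has $f(\pi,\pi)=1$ and $f(\zeta,\zeta)=T_2^2(1-(p-T_2)^2)<\lambda^2$. Against this worker, $f$ beats every non-negative combination of products of scores in $K$.
\end{example}

\section{Dependent Beliefs: A Sharp Threshold}\label{sec:dep}

\subsection{Setting}

We return to the skip-based setting, with threshold $T$ and evaluations $\{-1,0,+1\}$. The worker is now uncertain about a hidden state $\omega$ taking finitely many values, such as her own degree of overconfidence. Given $\omega$, her candidate answers are correct independently with probabilities $p_i(\omega)$. Her confidence in answer $i$ is $p_i=\E[p_i(\omega)]$. Call her belief \emph{$\delta$-dependent} if $|p_i(\omega)-p_i|\le\delta$ for all $i$ and $\omega$.

A mechanism is \emph{$(\gamma,\delta)$-incentive compatible} if, under every $\delta$-dependent belief, every strategy maximizing the expected payment answers all questions with $p_i>T+\gamma$ and skips all questions with $p_i<T-\gamma$. The setting of~\cite{SZ} is $\gamma=\delta=0$. We assume that $\gamma,\delta\ge0$ and $\gamma+\delta<\min\{T,1-T\}$. The quantity of interest is the least payment to a worker who skips everything:
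\[
\Lambda=\inf\{f(0,\ldots,0): f\text{ is $(\gamma,\delta)$-incentive compatible and }f(1,\ldots,1)=1\}.
\]

\subsection{Payment Mechanism}

For $\gamma\ge\delta$ we use the mechanism of~\cite{SZ} with the threshold $T-\gamma+\delta$. For $0<\gamma<\delta$ we soften it, so that no single answer affects the payment too much.

\begin{algorithm}[H]
\begin{itemize}
\item Inputs: the threshold $T$, parameters $0<\gamma<\delta$, and the gold evaluations $x_1,\ldots,x_G$
\item Set $\displaystyle\rho=\frac{\delta+\gamma}{\delta-\gamma}$ and $\displaystyle\beta=\frac{\ln\rho}{2\delta}$
\item Set $\alpha_{-1}=G$, \ $\alpha_0=G+\beta T$, \ $\alpha_{+1}=G+\beta$
\item Pay $\displaystyle f(x_1,\ldots,x_G)=\prod_{i=1}^G\frac{\alpha_{x_i}}{G+\beta}$
\end{itemize}
\caption{Softened multiplicative mechanism for dependent beliefs}\label{alg:soft}
\end{algorithm}

\subsection{Optimality of this Mechanism}

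\begin{theorem}\label{thm:dep}
The following hold for all $N\ge G\ge1$.
\begin{enumerate}
\item[(a)] If $\gamma\ge\delta$, then
\[
\tfrac12(T-\gamma+\delta)^G\le\Lambda\le(T-\gamma+\delta)^G.
\]
The upper bound is attained by a mechanism that satisfies no-free-lunch.
\item[(b)] If $0<\gamma<\delta$, then Algorithm~\ref{alg:soft} is $(\gamma,\delta)$-incentive compatible, and
\[
c\,e^{-\beta(1-T)}\le\Lambda\le\left(\frac{G+\beta T}{G+\beta}\right)^G,\qquad\text{where }c=\frac{(1-\gamma/\delta)\ln\rho}{2\rho^2}.
\]
\item[(c)] If $\gamma=0<\delta$, then $\Lambda=T$, attained by an additive mechanism. For $G\ge2$, no $(0,\delta)$-incentive-compatible mechanism satisfies Axiom~\ref{ax}.
\end{enumerate}
\end{theorem}

In part (b), the upper bound tends to $e^{-\beta(1-T)}$ as $G\to\infty$, and $c$ depends only on $\gamma/\delta$. Hence $\beta(1-T)$ is the exact exponent, and no number of gold questions pushes $\Lambda$ below a positive floor.

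The reason is that a steep mechanism makes the worker care mainly about the states in which she is doing well. In those states her answers are more likely to be correct, so she attempts questions that she should skip. The next lemma makes this precise. For $q\in[0,1]$, let $\nu_q$ be the law of an answer that is correct with probability $q$, and define the polynomial $h(q)=f(\nu_q,\ldots,\nu_q)$.

\begin{lemma}\label{lem:slope}
Let $f$ be $(\gamma,\delta)$-incentive compatible with $0\le\gamma<\delta$, and put $\rho=(\delta+\gamma)/(\delta-\gamma)$. If $x,y\in[0,1]$ satisfy $|x-y|\le2\delta$ and $(x+y)/2>T+\gamma$, then $h'(x)\le\rho\,h'(y)$.
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:slope}.}
Fix a question $i$ and consider two equally likely states. In the first, answer $i$ is correct with probability $a$ and every other answer with probability $x$. In the second, these probabilities are $b$ and $y$. The belief is $\delta$-dependent if $|a-b|\le2\delta$, and the worker must answer all questions other than $i$.

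Consider her gain from answering question $i$ instead of skipping it, and sum this gain over the $N$ choices of $i$. The score in~\eqref{eq:v} satisfies $v_{\nu_q}(1)-v_{\nu_q}(-1)=h'(q)$. The sum therefore equals
\[
\tfrac12\big(a\,h'(x)+b\,h'(y)+C\big),
\]
where $C$ does not depend on $a$ or $b$. It must be positive if $(a+b)/2>T+\gamma$, and negative if $(a+b)/2<T-\gamma$. Taking limits with $|a-b|=2\delta$ gives
\begin{align*}
(T+\gamma-\delta)h'(x)+(T+\gamma+\delta)h'(y)+C&\ge0,\\
(T-\gamma+\delta)h'(x)+(T-\gamma-\delta)h'(y)+C&\le0.
\end{align*}
Subtracting yields $(\delta-\gamma)h'(x)\le(\delta+\gamma)h'(y)$. \hfill$\square$

\paragraph{Proof of Theorem~\ref{thm:dep}.}
Let $f$ be $(\gamma,\delta)$-incentive compatible with $h(1)=1$, and write $f_0=f(0,\ldots,0)$. Consider a worker with two equally likely states, in which all answers are correct with probability $q+\delta$ and $q-\delta$ respectively. For $q<T-\gamma$, she must prefer skipping everything to answering everything. Letting $q$ increase to $T-\gamma$ gives
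\begin{equation}\label{eq:skipall}
f_0\ge\tfrac12h(T-\gamma+\delta)+\tfrac12h(T-\gamma-\delta).
\end{equation}

{\bf Part (a).} Since $f\ge0$, we have $h(q)\ge q^G$, and~\eqref{eq:skipall} gives the lower bound. For the upper bound, let $T'=T-\gamma+\delta$ and use Algorithm~\ref{alg:product} with $\kappa=1$ and the scores $0,T',1$ for $-1,0,+1$. If $p_i>T+\gamma$, then $p_i(\omega)>T+\gamma-\delta\ge T'$ in every state. If $p_i<T-\gamma$, then $p_i(\omega)<T'$ in every state. Correcting the forbidden responses one at a time therefore never lowers the expected payment. At the last correction, every other answered question has $p_j(\omega)\ge T-\gamma-\delta>0$, so that correction raises it strictly.

{\bf Part (b), upper bound.} Fix a question $i$ and arbitrary responses to the others. In state $\omega$, question $j$ has expected factor $G+\beta p_j(\omega)$ if answered and $G+\beta T$ if skipped. Let $M(\omega)>0$ be the sum, over gold sets containing $i$, of the product of the expected factors of the other gold questions. The gain from answering question $i$ is a positive multiple of $\E[M(\omega)(p_i(\omega)-T)]$.

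Between two states, each factor changes by a ratio of at most $1+2\delta\beta/G$. Hence $\max M\le e^{2\delta\beta}\min M=\rho\min M$. Put $t=\gamma/\delta$ and $M_0=(1+t)\min M$. Since $\rho=(1+t)/(1-t)$, we have $|M-M_0|\le tM$ in every state. It follows that
\[
\big|\E[M(p_i(\omega)-p_i)]\big|=\big|\E[(M-M_0)(p_i(\omega)-p_i)]\big|\le t\delta\,\E[M]=\gamma\,\E[M].
\]
The gain thus has the sign of $p_i-T$ whenever $|p_i-T|>\gamma$. This proves incentive compatibility, and the upper bound is the payment of Algorithm~\ref{alg:soft} at $(0,\ldots,0)$.

{\bf Part (b), lower bound.} Put
\[
q_0=T+\gamma-\delta,\qquad q_1=T-\gamma+\delta,\qquad q_2=T+\gamma+\delta,
\]
so that $q_0<T<q_1<q_2<1$. By~\eqref{eq:skipall}, $h(q_1)\le2f_0$. Since $h(q_0)\ge0$, the mean value theorem gives a point $x\in(q_0,q_1)$ with $h'(x)\le f_0/(\delta-\gamma)$. Lemma~\ref{lem:slope} applies to the pair $q_2,x$ and gives $h'(q_2)\le\rho f_0/(\delta-\gamma)$.

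Any $y\in[q_1,1]$ can be reached from $q_2$ in at most $1+(y-T)/(2\delta)$ steps to which Lemma~\ref{lem:slope} applies. One step suffices if $y\le q_2$, and $\lceil(y-q_2)/(2\delta)\rceil$ steps suffice otherwise. Since $\rho=e^{2\beta\delta}$, we obtain
\[
h'(y)\le\frac{\rho^2f_0}{\delta-\gamma}\,e^{\beta(y-T)}\qquad\text{for }q_1\le y\le1.
\]
Now integrate, noting that $c=\beta(\delta-\gamma)/\rho^2$ and $c\le\frac12$:
\[
1=h(1)\le2f_0+\frac{f_0}{c}\big(e^{\beta(1-T)}-1\big)\le\frac{f_0}{c}\,e^{\beta(1-T)}.
\]

{\bf Part (c).} Here $\rho=1$, so Lemma~\ref{lem:slope} shows that $h'$ is constant on $(T,1)$. The polynomial $h$ is therefore affine. Independent beliefs with all confidences increasing to $T$ give
\[
f_0\ge h(T)=T+(1-T)h(0)\ge T.
\]
The additive mechanism $\frac1G\sum_i u_1(x_i)$ attains this bound. Its expectation depends only on the confidences $p_i$, so it is $(0,\delta)$-incentive compatible.

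Finally, by continuity at ties, a $(0,\delta)$-incentive-compatible mechanism is nonzero and incentive compatible in the sense of Section~\ref{sec:setting}. If it satisfies Axiom~\ref{ax}, then by Theorem~\ref{thm:unique} it is a positive multiple of $\prod_i u_1(x_i)$. After scaling, it has $f_0=T^G$, which is less than $T$ for $G\ge2$. \hfill$\square$

\section{Discussion and Conclusions}\label{sec:discussion}

\subsection{Modelling Assumptions}
\begin{itemize}
\item \emph{Payments and preferences.} As in~\cite{SZ}, the payment depends only on the gold evaluations, and the worker maximizes its expectation. Effort is not modelled.
\item \emph{Completeness.} Theorem~\ref{thm:unique} assumes finitely many responses and unrestricted beliefs, so it does not cover the coarse beliefs of~\cite{SZP}. Theorem~\ref{thm:spam} needs neither assumption.
\item \emph{Dependence.} In Section~\ref{sec:dep}, the worker has one candidate answer per question and decides only whether to submit it. The lower bounds use just two equally likely states, so they apply to every model of dependence that contains these beliefs.
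\end{itemize}

\subsection{Open problems}
For $0<\gamma<\delta$, our bounds match only for large $G$, and only up to the factor $c$. We have not determined the exact value of $\Lambda$ in this range, nor the values of $G$ for which Axiom~\ref{ax} can be met. It would also be useful to extend Theorem~\ref{thm:dep} to other interfaces, and to test Algorithm~\ref{alg:soft} with real workers.

\subsection{Conclusions}
With independent beliefs, the multiplicative form does not depend on the details of the interface. Uniqueness under no-free-lunch, and the least payment to a rational spammer, are both decided by the problem with one question. With dependent beliefs, exponential deterrence in the skip-based setting survives exactly when the tolerance is at least the dependence. For smaller positive tolerances, a softened product gives the best possible exponent.

\appendix

\section{Proofs of the Lemmas}\label{app:lemmas}

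\subsection{Proof of Lemma~\ref{lem:work}: From $N$ Questions to $G$}

{\bf Part (a).} Suppose first that the laws in $w$ are honest. If the question in the slot has law $\nu$, then~\eqref{eq:pay} equals $\binom NG^{-1}\nu(\bar f[w])$ plus a term that does not depend on $\nu$. Incentive compatibility thus makes $\bar f[w]$ proper, and it is non-negative because $f$ is. The statement for mixtures follows because $\bar f[w]$ is affine in each law and $K$ is convex.

{\bf Part (b).} Fix $\nu_0\in\mathcal A_0$. Call the entries of a word that differ from $\nu_0$ \emph{special}, counting the slot as special. The \emph{weight} of a word is the sum of the positions of its special entries.

Suppose the claim fails, and choose an allowed word $w$ of length $G$ and least weight with $f[w]\notin U$. Append $N-G$ copies of $\nu_0$ to obtain an allowed word $w^+$. Every subword $w^+_J$ of length $G$ containing the slot is allowed. In passing to it, each special entry is deleted, moves left, or stays in place. Hence either $w_J^+$ has smaller weight than $w$, in which case $f[w^+_J]\in U$, or every special entry stays in place, in which case $w^+_J=w$. The latter occurs for $J=\{1,\ldots,G\}$. Therefore $\bar f[w^+]$ is a positive multiple of $f[w]$ plus an element of $U$. Since $\bar f[w^+]\in U$, this is a contradiction. \hfill$\square$

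\subsection{Proof of Lemma~\ref{lem:complete}: Properties of Complete Interfaces}

{\bf Part (a).} The beliefs for which $r$ is desired contain an open subset of the simplex, so they span $\R^Y$. The map $p\mapsto\nu_{p,r}$ is linear. Hence the point mass at each $e(r,y)$ is a linear combination of honest laws.

{\bf Part (b).} Let $C_r$ be the closure of $\{p:r\in\Gamma(p)\}$. By continuity, $r$ maximizes the mean of every proper score at every $p\in C_r$. For $p\in C_r\cap C_{r'}$, the equation
\begin{equation}\label{eq:indiff}
\nu_{p,r}(s)=\nu_{p,r'}(s)
\end{equation}
therefore holds for all $s\in K$, and hence for all $s\in V$.

Let $s\in V$ be non-negative and vanish on $X_0$. Let $R_0$ be the set of responses $r$ with $s(e(r,y))=0$ for all $y$, so that $r_0\in R_0$. If $r\in R_0$ and $C_r\cap C_{r'}$ contains a belief of full support, then~\eqref{eq:indiff} and non-negativity give $r'\in R_0$. The closed sets $\bigcup_{r\in R_0}C_r$ and $\bigcup_{r\notin R_0}C_r$ thus partition the interior of the simplex. This interior is connected and meets every $C_r$, so $R_0=R$.

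{\bf Part (c).} Apply both parts of Lemma~\ref{lem:work}, with $U=V$ and $\mathcal A=\mathcal A_0$ the set of honest laws. This gives $f[w]\in V$ for words with honest laws. Part (a) and multilinearity extend it to all words. \hfill$\square$

\section{Details of the Examples}\label{app:examples}

\subsection{Confidence Levels}

This interface is complete, with $Y=\{\text{right},\text{wrong}\}$. Equation~\eqref{eq:indiff} at $T_l$ determines $s(l)$ from $s(-l)$ and the values at level $l-1$. Hence $V$ lies in a space of dimension $L+1$. The linearly independent scores $1,u_1,\ldots,u_L$ satisfy these equations, and so form a basis of that space.

For $s=c_0+\sum_l c_lu_l$, the gain from choosing level $l$ over level $l-1$ is $c_l(p-T_l)$. Without side conditions, $s$ is thus proper exactly when $c_1,\ldots,c_L\ge0$. In particular, comparisons between neighboring levels already imply properness. Such a score has minimum $s(-L)=c_0$. This gives the description of $K$ and shows that $d=L$.

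The gain from choosing level $l$ over skipping is $\sum_{k=1}^l c_k(p-T_k)$. The side conditions say that this vanishes at $p=S_l$. For $l=1$ this is automatic, and the remaining equations are equivalent to
\[
c_l(T_l-S_l)=(S_l-S_{l-1})\sum_{k=1}^{l-1}c_k,\qquad l=2,\ldots,L.
\]
They determine $c_2,\ldots,c_L$ as positive multiples of $c_1$. Hence $\dim V=2$ and $d=1$.

\subsection{Approval Voting}

Every belief has a desired response, namely the set of options with probability above $\sigma$. The only exception occurs when $B\sigma=1$ and the belief is uniform, and then any single option is desired. A nonempty response is desired near the uniform distribution on its options. The empty response, when permitted, is desired near the uniform distribution on all options. The interface is therefore complete.

If the worker selects the set $Q$, then $\one\{x>0\}-\sigma|x|$ has mean $\sum_{b\in Q}(p_b-\sigma)$. This score is thus strictly proper, with non-negative mean under honest laws. Its minimum is $-\sigma m$ and its maximum is $1-\sigma$. Rescaling gives~\eqref{eq:approval}, which meets the hypotheses of Proposition~\ref{prop:works}.

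It remains to show that $\dim V\le2$. Let $v\in V$ and $1\le k<m$. Consider beliefs with $k$ options above $\sigma$ of total probability $q$, one option at exactly $\sigma$, and the rest below $\sigma$. Such a belief exists for every $q$ in the nonempty interval $(\max\{k\sigma,1-(B-k)\sigma\},\,1-\sigma)$. By~\eqref{eq:indiff},
\[
q\,v(k)+(1-q)v(-k)=(q+\sigma)v(k+1)+(1-q-\sigma)v(-k-1).
\]
Comparing coefficients in $q$ gives
\[
v(k+1)-v(-k-1)=v(k)-v(-k),\qquad v(-k-1)=v(-k)-\sigma\big(v(k)-v(-k)\big).
\]
If $B\sigma>1$, a belief with one option at $\sigma$ and the rest below it gives $v(0)=\sigma v(1)+(1-\sigma)v(-1)$. If $B\sigma<1$, a belief with one option at $\sigma$ and the rest above it gives $v(B)=(1-\sigma)v(B-1)+\sigma v(1-B)$. In all cases, $v(1)$ and $v(-1)$ determine $v$. The values of $d$ follow because $s$ vanishes only at $-m$.

\subsection{The Mechanism of Example~\ref{ex:counter}}

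We have $\pi(u_1)=\pi(u_2)=1$, $\zeta(u_1)=p$ and $\zeta(u_2)=T_2$, so $\lambda=T_2$. Since $|v|\le1$, and $u_2=T_2$ wherever $v\ne0$, the mechanism is non-negative.

For a response with confidence $q$, let $(a,b)$ be the means of $(u_2,v)$. At levels $0$, $1$ and $2$ this pair is $(T_2,T_2-T_1)$, $(T_2,T_2-q)$ and $(q,0)$. Honest responses have $b\ge0$. If one response has $b\ge0$, then the other question is scored by
\[
(a-T_2^2b)\,u_2+T_2^2b\,u_1,
\]
which lies in $K$. Correcting the other response, and then this one, therefore never lowers the expected payment. If both responses have $b<0$, then both are at level $1$ with confidences $q_1,q_2>T_2$. The expected payment is then below $T_2^2$, whereas the desired responses earn $q_1q_2>T_2^2$. Hence $f$ is incentive compatible.

\end{document}
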